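\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\title[Davenport's constant: a short proof]{A short determination of
Davenport's constant for $\Z_3\oplus\Z_3\oplus\Z_{3d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, computer-free proof that
$\Z_3\oplus\Z_3\oplus\Z_{3d}$ has Davenport's constant $3d+4$ for
every $d\geq 1$.
\end{abstract}
\maketitle

\section{Introduction and Notation}

Davenport's constant $D(G)$ of a finite abelian group $G$ is the smallest
$n$ for which any $n$ elements of $G$, repetitions allowed, include a
non-empty subfamily with sum $0$. If
$G\cong\Z_{d_1}\oplus\dots\oplus\Z_{d_r}$ with $d_1|\dots|d_r$, then taking
the $i$-th generator $d_i-1$ times shows that
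\[
D(G)\geq M(G)=1+\sum_{i=1}^r(d_i-1).
\]
Equality holds for $p$-groups and in rank at most $2$, it can fail from rank
$4$ on, and it is conjectured in rank $3$. Bhowmik and Schlage-Puchta
\cite{BSP} established it for $\Z_3\oplus\Z_3\oplus\Z_{3d}$. The purpose of
this note is to give a simple proof of their theorem.

\begin{Theo}
\label{thm:main}
For every $d\geq 1$, every multiset of $3d+4$ elements of
$\Z_3\oplus\Z_3\oplus\Z_{3d}$ has a non-empty subset with sum $0$.
Consequently $D(\Z_3\oplus\Z_3\oplus\Z_{3d})=3d+4$.
\end{Theo}

The usual method is to project to $\Z_3^3$ and to look for $d$ disjoint
subsets whose images have sum $0$. In this way Delorme, Ordaz and Quiroz
\cite{DOQ} obtained the upper bound $3d+6$, and Yiu \cite{Yiu} recently gave
a short proof of $3d+5$. The difficulty lies in the last unit. Bhowmik and
Schlage-Puchta treat the case $(d,6)=1$, the others being quoted as known.
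They observe that a counterexample leads to ten elements in which all subsets
lying over $0$ have one and the same non-zero sum, and they exclude this by a
long analysis of configurations which ends with a computer search. A computational form
of the method is developed in \cite{BHSP}. Pop, Rad and \c{T}urca\c{s}
\cite{PRT} express the ten-element statement as an integral linear relation
between zero-sum subsets, and deduce among other things
Theorem~\ref{thm:main} for prime powers $d$ prime to $3$. They too verify the
ten-element statement by a computer enumeration.

We keep the reduction of \cite{BSP} to subsets with a common sum $h$, and
replace the enumeration by two observations. First, if we pass to a minimal
zero-sum multiset, as is also done in the proof of \cite[Theorem~A]{Yiu} by
adjoining the negative of the total, then the critical multiset has at least
eleven elements but at most seven different images in $\Z_3^3$. So four
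images occur twice. Second, if these four are in general position, then every
further pair $u,v$ of elements satisfies $3u=3v=3(u+v)=h$, whence $h=0$.
Only one degenerate position remains, and there we use a computation from
step (i) of the proof of \cite[Theorem~2]{BSP}. The argument is the same for
all $d$, and it also proves the ten-element statement of \cite{PRT} by hand.

Subsets of a multiset are understood as choices of positions, and
$\sigma(A)$ is the sum of the elements of $A$. A \emph{zerosum} is a
non-empty multiset with sum $0$, and a multiset in $\Z_3^3$ is
\emph{short-free} if it contains no zerosum of at most $3$ elements. We regard
$\Z_3^3$ as a vector space. A \emph{plane} is a subspace of dimension $2$,
while a \emph{line} is any affine line; thus three distinct points form a
line exactly when their sum is $0$. A short-free multiset therefore contains
no line and no element three times, and any two of its elements are equal or
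linearly independent.

The only result we quote is Olson's bound $D(\Z_3^3)\leq 7$ \cite{Olson}.
(For $g_1,\dots,g_7\in\Z_3^3$ the three quadratic equations
$\sum x_i^2g_i=0$ have a non-trivial solution by the Chevalley--Warning
theorem, and its support gives a zerosum.) We use it in the following form.
\begin{equation}
\label{eq:split}
\text{\emph{A zerosum of at least $8$ elements of $\Z_3^3$ splits into two
zerosums.}}
\end{equation}

Section~2 contains what we need about $\Z_3^3$. In Section~3 we show that
the common sum $h$ vanishes, and deduce Theorem~\ref{thm:main}.

\section{Short-free multisets in $\Z_3^3$}

The aim of this section is the following statement.

\begin{prop}
\label{prop:seven}
Let $k\geq 1$, and let $R$ be a short-free zerosum of at least $3k+5$
elements of $\Z_3^3$ which cannot be split into more than $k$ zerosums. Then
$k=2$, and $R$ has at most $7$ distinct elements.
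\end{prop}

\begin{Lem}
\label{lem:plane}
Let $C$ be a short-free set, and let $P$ be a plane with $|C\cap P|\geq 3$.
Then $C\cap P=\{a,b,c\}$ with $c=a+b$. If $X$ and $Y$ are the parts of $C$ in
the two other cosets of $P$, then $X+Y$ is contained in the union $K$ of the
two lines
\[
c+\langle a\rangle=\{b,\,c,\,b-a\},\qquad
c+\langle b\rangle=\{a,\,c,\,a-b\}.
\]
\end{Lem}
\begin{proof}
Three elements of $C\cap P$ satisfy a linear relation with coefficients
$\pm1$, not all equal, so we can name them $a$, $b$ and $c=a+b$. The plane
$P$ is then
\[
\begin{array}{|c|c|c|}
\hline
-b & a-b & -c\\ \hline
b & c & b-a\\ \hline
0 & a & -a\\ \hline
\end{array}
\]
and $K$ consists of the middle row and the middle column. As $C$ is
short-free, the corners $0,-a,-b,-c$ lie neither in $C$ nor in
$X+Y\subseteq P$. Finally $\pm(a-b)\notin C$, because
$(a-b)+a+c=(b-a)+b+c=0$.
\end{proof}

The next lemma is known. It goes back to van Emde Boas and Kruyswijk
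\cite{EBK} (see the account in \cite{Yiu}), and a proof by counting
incidences is given in \cite[Section~5.2]{PRT}. We read it off from
Lemma~\ref{lem:plane}.

\begin{Lem}
\label{lem:sets}
A short-free set $C$ has at most $8$ elements. If $|C|=8$, then
$\sigma(C)=0$, and if $|C|=7$, then $\sigma(C)\neq0$.
\end{Lem}
\begin{proof}
Let $|C|\geq7$. The four planes through a given element of $C$ cover
$\Z_3^3$, so one of them, $P$, contains two more elements of $C$. We use the
notation of Lemma~\ref{lem:plane}, with $|X|\geq|Y|$. Note that
$|X|+|Y|=|C|-3$, and that $\sigma(C)\notin P$ unless
$|X|\equiv|Y|\pmod 3$.

Suppose that $Y$ is empty, and let $x\in X$. Since $X-x$ contains $0$ and no
line, its non-zero elements form a short-free subset of $P$, and by
Lemma~\ref{lem:plane} there are at most $3$ of them. Hence $|X|=4$, $|C|=7$
and $\sigma(C)\neq0$.

Suppose that $Y=\{y\}$. If $|X|=3$, then $|C|=7$ and $\sigma(C)\neq0$.
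Otherwise $|X|\geq4$, and as $X+y$ has at most two points on each line of
$K$, we have $X+y=\{c\pm a,\,c\pm b\}$. Then $|C|=8$ and
$\sigma(X)+y=\sigma(X)+4y=4c=c$, so that $\sigma(C)=a+b+2c=0$.

Suppose that $Y$ contains two elements $y\neq y'$, and put $y'-y=ra+sb$.
Write the points of $P$ as $c+\xi a+\eta b$, so that $K$ has the equation
$\xi\eta=0$. The points of $X+y$ satisfy both $\xi\eta=0$ and
$(\xi+r)(\eta+s)=0$, so they lie on the line $s\xi+r\eta+rs=0$. Hence
$|X|=|Y|=2$ and $|C|=7$. Assume that $\sigma(C)=0$. Then for either
labelling $X=\{x,x'\}$ we have $(x+y)+(x'+y')=-2c=c$. Two points of $K$ with
sum $c$ satisfy $\xi+\xi'=\eta+\eta'=-1$, so they are $c-a=b$ and $c-b=a$.
Thus $X+y=\{a,b\}=X+y'$, and taking sums gives the contradiction $y=y'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seven}]
By \eqref{eq:split} we have $k\geq2$, so $|R|\geq 11$. Let $C$ be the set of
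elements occurring in $R$, and $T$ the set of those occurring twice. Then $R$
splits into $C$ and $T$, and $|C|\leq 8$ by Lemma~\ref{lem:sets}.

Suppose that $|C|=8$. Then $C$ and $T$ are zerosums, and $C$ splits in two by
\eqref{eq:split}. Hence $k\geq3$, $|R|\geq14$ and $|T|\geq6$. Now
$C\setminus T$ has sum $0$ and at most two elements, so it is empty. Thus $R$
consists of two copies of $C$ and splits into four zerosums, which gives the
contradiction $16=|R|\geq3k+5\geq17$.

Therefore $|C|\leq7$. If $k\geq3$, then $|R|\geq14$, so $|C|=7$ and $T=C$.
But then $\sigma(R)=2\sigma(C)\neq0$ by Lemma~\ref{lem:sets}. Hence $k=2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ be an abelian group and $\pi:G\to\Z_3^3$ a homomorphism. A multiset
in $G$ is called a \emph{block} if its image under $\pi$ is a zerosum.

\begin{Theo}
\label{thm:constant}
Let $R$ be a block of at least $11$ elements. If all blocks properly
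contained in $R$ have the same sum $h\in G$, then $h=0$.
\end{Theo}
\begin{proof}
If $R$ splits into three blocks, the union of two of them has sum $2h=h$, and
we are done. So assume that it does not. Then $\pi(R)$ is short-free by
\eqref{eq:split}, and by Proposition~\ref{prop:seven} it has at most $7$
distinct elements. Hence the set $T$ of elements occurring twice in $\pi(R)$
has at least $4$ elements.

(i) Suppose that $T$ contains $t_1,\dots,t_4$, any three of which are
linearly independent. Let $g_i,g_i'$ be the two elements of $R$ over $t_i$,
and let $u,v$ be two of the remaining elements of $R$. For
$V\subseteq\{u,v\}$ consider the equation
\[
n_1t_1+n_2t_2+n_3t_3+n_4t_4=-\pi(\sigma(V)),\qquad n_i\in\{0,1,2\}.
\]
Its solutions form a line in $\Z_3^4$ whose direction has no zero coordinate.
So there are three solutions, and in them each $n_i$ takes each of the values
$0,1,2$ once. For each solution, form the subset of $R$ consisting of $V$
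and, for every $i$, the first $n_i$ of the elements $g_i,g_i'$. The sums of
these three subsets add up to
\[
3\sigma(V)+w,\qquad\text{where } w=\sum_{i=1}^4(2g_i+g_i').
\]
Each subset has at most $10$ elements and is either empty or a block, in
which case its sum is $h$. If $V$ is empty, exactly one of the three is
empty, so $w=2h$. If $V$ is not empty, we get $3\sigma(V)+w=3h$, that is,
$3\sigma(V)=h$. Thus $3u=3v=3(u+v)=h$, and $h=0$.

(ii) Suppose that $T$ contains no four such elements. Then three elements of
$T$ lie in a plane $P$. We apply Lemma~\ref{lem:plane} to the set of elements
occurring in $\pi(R)$, so these three are $a$, $b$ and $c=a+b$. If $T$ had
two elements outside $P$, the plane spanned by them would contain at most one
of $a,b,c$, and together with two of $a,b,c$ outside that plane they would
put us in case (i). Hence $|T|=4$ and $|R|=11$.

The five elements of $\pi(R)$ outside $P$ have their sum in $P$, so four of
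them lie in one coset of $P$, and the fifth, $y$, lies in the other. At most
one of them is repeated, so the first four form a set $X$ with $|X|\geq3$.
Now $X+y\subseteq K$ lies on neither of the two lines of $K$, and therefore
\begin{equation}
\label{eq:both}
X+y\text{ meets both }\{a,\,a-b\}\text{ and }\{b,\,b-a\}.
\end{equation}

Let $\alpha,\alpha'$, $\beta,\beta'$ and $\gamma,\gamma'$ be the elements of
$R$ over $a$, $b$ and $c$. Then $\{\alpha,\beta,\gamma,\gamma'\}$ and
$\{\alpha,\alpha',\beta,\beta',\gamma\}$ are blocks, and they remain blocks
if an element is exchanged for its partner. Hence $\alpha=\alpha'$,
$\beta=\beta'$, $\gamma=\gamma'$ and
$\alpha+\beta+2\gamma=h=2\alpha+2\beta+\gamma$, that is,
\[
\gamma=\alpha+\beta,\qquad h=3\alpha+3\beta.
\]
By \eqref{eq:both} there is a pair $V$ of elements of $R$, with images
outside $P$, such that $\pi(\sigma(V))$ is $a$ or $a-b$. In the first case
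$V$ is completed to a block both by $\{\alpha,\alpha\}$ and by
$\{\beta,\gamma,\gamma\}$; in the second case both by $\{\alpha,\gamma\}$ and
by $\{\beta,\beta,\gamma,\gamma\}$. In either case the sums of the two blocks
differ by $3\beta$, so $3\beta=0$. Interchanging $a$ and $b$ gives
$3\alpha=0$. Hence $h=0$.
\end{proof}

Theorem~\ref{thm:main} now follows by the pigeonhole principle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\Z_3\oplus\Z_3\oplus\Z_{3d}$, and let $\pi:G\to\Z_3^3$ be reduction
modulo $3$. Its kernel $H$ has $d$ elements. Suppose that $A$ is a multiset
of $3d+4$ elements of $G$ containing no zerosum. Adjoining $-\sigma(A)$ gives
a zerosum $U$ of $3d+5$ elements. No proper subset of $U$ is a zerosum, since
either this subset or its complement would lie in $A$. Hence, whenever $U$ is
split into blocks $B_1,\dots,B_n$, the partial sums
\begin{equation}
\label{eq:partial}
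s_j=\sigma(B_1)+\dots+\sigma(B_j),\qquad 0\leq j<n,
\end{equation}
are distinct elements of $H$. In particular $n\leq d$.

Remove from $U$ disjoint blocks $B_1,\dots,B_m$ of at most $3$ elements each,
for as long as possible, and call the rest $R$. Since $|U|>3d$, the rest is
not empty, so it is a block and $k=d-m\geq1$. Moreover $\pi(R)$ is
short-free, $|R|\geq3k+5$, and $R$ cannot be split into more than $k$ blocks.
By Proposition~\ref{prop:seven} we have $k=2$, so $m=d-2$ and $|R|\geq11$.

Let $B$ be a block properly contained in $R$. Applying \eqref{eq:partial} to
the $d$ blocks $B_1,\dots,B_{d-2},B,R\setminus B$, we see that
$s_{d-2}+\sigma(B)$ is the only element of $H$ different from
$s_0,\dots,s_{d-2}$. Thus $\sigma(B)$ is non-zero and does not depend on $B$.
Such blocks exist by \eqref{eq:split}, so this contradicts
Theorem~\ref{thm:constant}. Hence $D(G)\leq3d+4=M(G)$, and equality follows.
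\end{proof}

\begin{Rem}
Theorem~\ref{thm:constant} also gives the statement which is checked by
computer in \cite[Section~5.2]{PRT}: for any $u_1,\dots,u_{10}\in\Z_3^3$
there are integers $c_E$, indexed by the non-empty sets $E$ with
$\sum_{j\in E}u_j=0$, such that $\sum_Ec_E=1$ and $\sum_{E\ni j}c_E=0$ for
every $j$. Indeed, let $G$ be the abelian group with generators
$e_1,\dots,e_{10},h$ and one relation $\sum_{j\in E}e_j=h$ for each such $E$,
and put $\pi(e_j)=u_j$, $\pi(h)=0$. Let $R$ consist of $e_1,\dots,e_{10}$ and
$2h-\sum_je_j$. A block in $R$ avoiding the last element has sum $h$, and so
does its complement, because $\sigma(R)=2h$. Hence $h=0$ in $G$. This means
that $h$ is an integral combination of the relators $h-\sum_{j\in E}e_j$,
and the coefficients are the required $c_E$.
\end{Rem}

\begin{thebibliography}{9}
\bibitem{BHSP} G. Bhowmik, I. Halupczok, J.-C. Schlage-Puchta, Inductive
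  methods and zero-sum free sequences, {\em Integers} {\bf 9} (2009), A40,
  515--536.
\bibitem{BSP} G. Bhowmik, J.-C. Schlage-Puchta, Davenport's constant for
  groups of the form $\Z_3\oplus\Z_3\oplus\Z_{3d}$, in: {\em Additive
  Combinatorics}, CRM Proc. Lecture Notes {\bf 43}, Amer. Math. Soc., 2007,
  307--326; arXiv:math/0610416.
\bibitem{DOQ} C. Delorme, O. Ordaz, D. Quiroz, Some remarks on Davenport
  constant, {\em Discrete Math.} {\bf 237} (2001), 119--128.
\bibitem{EBK} P. van Emde Boas, D. Kruyswijk, A combinatorial problem on
  finite abelian groups III, Report ZW-1969-008, Mathematisch Centrum,
  Amsterdam, 1969.
\bibitem{Olson} J. E. Olson, A combinatorial problem on finite abelian
  groups I, {\em J. Number Theory} {\bf 1} (1969), 8--10.
\bibitem{PRT} C. G. Pop, G. C. Rad, G. C. \c{T}urca\c{s}, Integral zero-sum
  incidence identities and Davenport constants in rank three,
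  arXiv:2611.20197 (2026).
\bibitem{Yiu} S. C. Yiu, Generalized Davenport constants of $C_3^3$,
  $C_{p^a}^3$ and related groups of rank three, arXiv:2612.32250 (2026).
\end{thebibliography}
\end{document}
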